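# Non-Monotone Submodular Maximization Subject to a Knapsack Constraint with Linearly Many Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximization of a non-negative submodular function subject to a knapsack constraint. The best ratio known with a linear or nearly linear number of value queries is $1/4$. We give a randomized algorithm that makes $O(n)$ queries and achieves ratio $0.4633$, while no polynomial algorithm can exceed $8/17<0.471$. More precisely, for every fixed $\varepsilon>0$ we come within $\varepsilon$ of the optimal polynomial-query ratio for partition matroids, whatever its value is. On large instances, where no item is both expensive and valuable, we come within $\varepsilon$ of the optimal ratio for the knapsack problem itself. The hidden constants are enormous, so these are results about query complexity rather than practical algorithms.

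## 1 Introduction

Many selection problems ask for a valuable set of items within a budget, where value has diminishing returns and an extra item can do harm. This is non-monotone submodular maximization under a knapsack constraint. On massive inputs, the main measure of an algorithm's cost is the number of times it evaluates the objective.

So far, speed has come at a high price. Amanatidis, Fusco, Lazos, Leonardi and Reiffenhäuser [3] obtained a $1/5.83$ fraction of the optimum with $O(n\log n)$ queries. Han et al. [18] raised the ratio to $1/4-\varepsilon$, and Pham et al. [21] reached the same ratio with $O(n)$ queries. Liu and Zhang [19] recently did so deterministically, and asked whether any linear-query algorithm can exceed $1/4$. With polynomially many queries, in contrast, Aggarwal and Du [1] achieve $0.4633$.

We show that essentially none of this price is necessary.

### 1.1 Contribution and Outline

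Let $\alpha_{\rm mat}$ be the best ratio achievable with polynomially many queries under a partition matroid constraint. Its value is unknown, but $0.463378\le\alpha_{\rm mat}\le 8/17$ [1, 13].

Our main result, Theorem 1 in Section 3, achieves $\alpha_{\rm mat}-\varepsilon$ on every knapsack instance with $O_\varepsilon(n)$ queries. In the convention of [3], the factor drops from $5.83$ to $2.16$ and the logarithm disappears from the query bound. This answers the question of [19]. Any future polynomial algorithm for matroids improves our guarantee automatically.

For large instances, where [3] obtains almost $1/4$, Theorem 2 is optimal: no polynomial-query algorithm has a better ratio. This case includes every cardinality constraint whose bound is at least a large constant.

Linearly many queries are necessary for any constant ratio. To see this, take unit costs, budget $1$, and $v(S)=\min\{1,\varepsilon|S|+\mathbf 1[o\in S]\}$ for a random item $o$.

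Section 4 shows that the mere existence of a good polynomial algorithm implies a certain linear inequality. Section 5 exploits this inequality with $O(n)$ queries. Section 6 states what remains open.

### 1.2 Related Work

With polynomially many queries, the ratio for matroid and knapsack constraints rose from $0.401$ [5] to $4/9$ [2], and then to $0.463378-\varepsilon$ [1]. A version of [1] states the constant $2\sqrt3-3\approx0.4641$. We rely only on the smaller number, and any larger one carries over. Feldman and Kuhnle [13] prove hardness $8/17$ for partition matroids and for cardinality constraints, and [2] gives a slightly stronger bound. For a cardinality bound $k$, earlier fast algorithms achieve $1/e-\varepsilon$ with $O(n)$ queries [7] and $0.385$ with $O(n+k^2)$ queries [23].

The algorithms of [1, 2] apply online learning to explicit linear inequalities, following Pedramfar and Aggarwal [20]. We show that inequalities of a similar kind exist at the optimal ratio. Deriving an algorithm from the absence of hard instances is in the spirit of Raghavendra [22]. The last two steps of our hardness construction follow Feige, Mirrokni and Vondrák [14] and Vondrák [24].

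We also borrow the following devices:

- choosing the cheapest item with a guessed gain [10];
- growing a pool until it captures little more of the optimum [4];
- using disjoint greedy sets to control non-monotonicity [17];
- testing in stages [11].

Our insertion and deletion process is reminiscent of [15]. Our last subroutine uses multiplicative weights on greedy vectors, as in sparse submodular minimization [16].

## 2 Preliminaries

Let $A$ be a set of $n$ items with costs $0<c_e\le B$. Let $v:2^A\to\mathbb R_{\ge0}$ be submodular and given by a value oracle. A set is feasible if it costs at most $B$, and $\mathrm{opt}$ is the largest value of a feasible set. We count only oracle queries.

We write $v(T\mid S)=v(S\cup T)-v(S)$, and $w(S)=\sum_{e\in S}w_e$ for a vector $w$. The notation $R\sim z$ means that $R$ contains each $e$ independently with probability $z_e$. The multilinear extension is $V(z)=\mathbb E\,v(R)$, and $\partial_eV(z)=\mathbb E\,v(e\mid R-e)$.

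**Definition 1.** The number $\alpha_{\rm mat}$ is the supremum of the ratios achieved in expectation by polynomial-query algorithms for non-negative submodular functions under partition matroids. A knapsack instance is *$\delta$-large* if every item has $c_e\le\delta B$ or $v(e\mid\emptyset)\le\delta\cdot\mathrm{opt}$. The number $\alpha_{\rm large}$ is the supremum of the ratios achieved by polynomial-query algorithms on all $\delta$-large instances, for some $\delta>0$.

Fix a rational $\varepsilon\le1/16$. Constants may depend on $\varepsilon$, but $O(\varepsilon)$ hides only an absolute factor. A deterministic $O(n)$-query algorithm estimates $\mathrm{opt}$ within a factor $19$ [21]. (If $v(\emptyset)>0$, run it with $v(\emptyset)$ reset to $0$, which preserves submodularity, and compare with $v(\emptyset)$.) We may therefore rescale so that $1/19\le\mathrm{opt}\le1$.

**Definition 2.** A procedure *finds* a set with some property if it always makes $O(n)$ queries and outputs such a set with probability at least a positive constant.

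Our procedures ask for *advice*. This is a value from a list of constant size, which may depend on the instance and on all earlier random choices. Suppose that an advised procedure succeeds with constant probability, using $O(n)$ queries and $O(1)$ advice values in expectation. We can cap both numbers by Markov's inequality and then guess the advice at random, so the procedure finds its target. Note also that a random value bounded above by a constant is at least its mean minus $\varepsilon$ with constant probability.

A smooth function on a box is *DR* if all its second partial derivatives are non-positive. For example, $V$ is DR. A DR function is concave along non-negative directions. If it is also non-negative, then
$$G((1-r)z+rz')\ge(1-r)^2G(z)\tag{1}$$
for all $z,z'$ in the box and $r\in[0,1]$. Indeed, first move the coordinates that decrease and then those that increase. By concavity, each move loses at most a factor $1-r$.

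We use three known facts.

- **Sampling [6].** If a random set $W$ contains each item with probability at most $\varepsilon$, then $\mathbb E\,v(R\cup W)\ge(1-\varepsilon)v(R)$ for every fixed $R$.
- **Pipage rounding [8].** Without queries, one can round $z$ to a set $R$ with $\mathbb E\,v(R)\ge V(z)$, working separately in disjoint groups of items. Within a group, one can keep the cost at most its fractional cost plus the cost of one item. Alternatively, if the group has $z$-mass at most $1$, one can take at most one of its items.
- **AdaGrad [9].** Let $\mathcal P\subseteq[0,1]^K$ be compact and convex. One can choose each $q_t\in\mathcal P$ before seeing $g_t$ so that $\sum_t\langle g_t,o-q_t\rangle\le2\sum_e(\sum_tg_{t,e}^2)^{1/2}$ for all $o\in\mathcal P$.

**Lemma 1.** *For every set $O$ there is a vector $w\ge0$ with $w(A)\le2v(O)$ such that $v(R)\ge v(O)-w(R\triangle O)$ for all $R$.*

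*Proof.* On subsets of $A\setminus O$, the function $\varphi(E)=\min_{E'\subseteq E}v(E'\mid O)$ is submodular, non-increasing and at least $-v(O)$. Order the items, and let $-w_e$ be the $\varphi$-marginal of $e$ with respect to its predecessors. Then $w\ge0$, $w(A\setminus O)\le v(O)$, and $v(E\mid O)\ge\varphi(E)\ge-w(E)$. Define $w$ on $O$ in the same way, using $v(O\setminus E')-v(O)$. Finally, $v((O\setminus D)\cup E)\ge v(O\setminus D)+v(E\mid O)$ by submodularity. ∎

**Lemma 2.** *Let $R\sim z$, and suppose that $v\le M$ on all subsets of the support of $z$. If $\eta\le z_e\le1-\eta$ for all $e\in K$, then*
$$\sum_{e\in K}\big(\mathbb E\,v(e\mid R-e)^2\big)^{1/2}\le 4M/\eta .$$

*Proof.* The negative part $\varphi_e(R)=v(e\mid R-e)^-$ is non-decreasing in $R$. Write $R=R_1\cap R_2$ with independent $R_1,R_2\sim\sqrt z$. Then $\varphi_e(R)^2\le\varphi_e(R_1)\varphi_e(R_2)$, so the $L^2$ norm of $\varphi_e(R)$ is at most $\mathbb E\varphi_e(R_1)$.

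The event $e\notin R_1$ has probability at least $\eta/2$ and is independent of $\varphi_e(R_1)$. Also $\sum_{e\notin R_1}\varphi_e(R_1)\le v(R_1)\le M$, since adding all items with negative marginals leaves a non-negative value. So these norms sum to at most $2M/\eta$.

The positive parts are symmetric. Write $R=R_1\cup R_2$ with $R_1,R_2\sim1-\sqrt{1-z}$, and use $\sum_{e\in R_1}v(e\mid R_1-e)^+\le v(R_1)$. ∎

**Lemma 3.** *Suppose we can draw independent samples in $[-\Lambda,\Lambda]$ with mean $g$. For every bar $\tau$, accuracy $\eta\in(0,1)$ and $\kappa\ge1$, there is a test with these properties:*

- *It accepts with probability at least $1-\eta$ if $g\ge\tau+\eta$.*
- *It accepts with probability at most $\eta/\kappa$ if $g\le\tau-2\eta$.*
- *It always uses $O(\kappa)$ samples, and $\mathbb E[\#\text{samples}\cdot\mathbf 1_{\rm reject}]=O(1)$.*

*The hidden constants depend only on $\Lambda$ and $\eta$.*

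*Proof.* In stage $j=1,\dots,\lceil\log_22\kappa\rceil$, average $O(j^5)$ fresh samples. By Hoeffding's inequality, we can make the error exceed $\eta/(2j(j+1))$ with probability at most $\eta2^{-j}$. Reject if the average is below $\tau-\eta(1-1/j)$, and accept if all stages are passed. The first two properties and the worst-case bound follow directly.

The bar drops by $\eta/(j(j+1))$ after stage $j$. A rejection in stage $j+1$ therefore requires a large error in stage $j$ or in stage $j+1$. This has probability at most $2^{1-j}$ and costs $O(j^6)$ samples. Summing over $j$ gives the last bound. ∎

## 3 The Algorithmic Idea

Query lower bounds hide the optimum among items that look alike. Our algorithm seeks out exactly this situation. It splits the items into cells so that, to first order, the optimum looks like a random subset of each cell. Some solution that treats all items of a cell equally must then be good, because otherwise the cells would yield a hard instance. There are only constantly many cells, so we can search among such solutions.

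**Theorem 1.** *For every $\varepsilon>0$, there is a randomized algorithm that makes $O_\varepsilon(n)$ queries and returns a feasible set of expected value at least $(\alpha_{\rm mat}-\varepsilon)\,\mathrm{opt}$. In particular, ratio $0.4633$ is achievable with $O(n)$ queries.*

**Theorem 2.** *For every $\varepsilon>0$, there are $\delta>0$ and a randomized algorithm that makes $O_\varepsilon(n)$ queries and achieves ratio $\alpha_{\rm large}-\varepsilon$ on all $\delta$-large instances.*

Both follow from a result that may exceed the budget slightly. Given a *unit* $u>0$, call an item *small* if $c_e\le u$ and *big* otherwise. Define its *mass* as $\nu_e=\min\{1,c_e/u\}$.

**Theorem 3.** *Let $u\le B/2$, let $L_0\ge1$ be a constant, and let $O$ be an unknown feasible set with $\nu(O)\le L_0$. One can find a set $R$ with*
$$v(R)\ge\alpha_{\rm mat}v(O)-O(\varepsilon),\qquad c(R_{\rm big})\le c(O_{\rm big}),\qquad c(R_{\rm small})\le c(O_{\rm small})+7u.$$
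*If $O$ has no big items, the same holds with $\alpha_{\rm large}$ in place of $\alpha_{\rm mat}$.*

*Proof of Theorem 1.* It suffices to find a feasible set of value $\alpha_{\rm mat}\mathrm{opt}-O(\varepsilon)$. We then repeat constantly often, keep the best feasible output, and rescale $\varepsilon$. Let $O$ be optimal. We call Theorem 3 constantly often, so we may assume that all calls succeed.

Put $J=\lceil\varepsilon^{-2}\rceil$, $L_0=8J/\varepsilon$ and $r_0=B$. For $j=1,\dots,J$, call Theorem 3 with unit $u_j=\varepsilon r_{j-1}/8$. Let $R_j$ be the output, let $S_j$ be its small part, and put $r_j=B-c(R_j\setminus S_j)$.

The small part of $O$ costs at most $r_j$. Hence $c(S_j)\le r_j+7u_j$. For the same reason $\nu(O)$ grows by at most $8/\varepsilon$ per call, so every call is valid. We stop early in two cases.

- *If $r_j=0$*, then $O$ has no small items, so $|O|\le L_0$. One more call, with $u=\min_ec_e/2$, returns a feasible set.
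- *If $r_j\ge u_j/\varepsilon$*, then either $R_j$ is feasible, or $S_j$ contains $\lfloor1/(8\varepsilon)\rfloor$ disjoint groups, each of cost between $7u_j$ and $8u_j$. Removing any one group restores feasibility. By Lemma 1 applied to $R_j$, some group loses only $O(\varepsilon)v(R_j)$.

Otherwise, $r_j<r_{j-1}/8$ and $c(S_j)\le r_{j-1}/4$ for all $j$. Thus $Y_j=\bigcup_{i>j}S_i$ costs at most $r_j$. The numbers $F_j=V(\varepsilon\mathbf 1_{Y_j})$ lie in $[0,1]$, so $F_{j-1}-F_j\le\varepsilon^2$ for some $j\ge1$, which we take as advice.

Let $E=S_j\setminus Y_j=Y_{j-1}\setminus Y_j$ and $W\sim\varepsilon\mathbf 1_{Y_j}$. Concavity along $\mathbf 1_E$ gives $\mathbb E\,v(E\mid W)\le(F_{j-1}-F_j)/\varepsilon\le\varepsilon$. The set $(R_j\setminus E)\cup W$ lies inside $(R_j\setminus S_j)\cup Y_j$, so it is feasible. Its expected value is at least
$$\mathbb E\,v(R_j\cup W)-\mathbb E\,v(E\mid W)\ge(1-\varepsilon)v(R_j)-\varepsilon .\qquad∎$$

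*Proof of Theorem 2.* Take $\delta=\varepsilon^2$ and $u_1=\varepsilon B/8$. An optimal set has at most $8/\varepsilon$ big items, and removing them loses at most $8\varepsilon$. Apply the last part of Theorem 3 to the remainder. The output has no big items, so $r_1=B$ and the second stopping case above applies. ∎

## 4 First-Order Certificates

Fix rationals $p_1,\dots,p_m\in(0,1)$ and a number $L\ge1$. Let the region $\mathcal F$ and the ratio $\alpha$ be one of the following pairs.

- **Box.** $\mathcal F=\prod_j[0,p_j]\times[0,1]$ and $\alpha=\alpha_{\rm mat}$.
- **Half-space.** For positive rationals $\gamma_0,\dots,\gamma_m$, the region $\mathcal F$ consists of the points $(x,s)\in[0,1]^m\times\mathbb R_{\ge0}$ with $\sum_j\gamma_jx_j+\gamma_0s\le\sum_j\gamma_jp_j+\gamma_0$, and $\alpha=\alpha_{\rm large}$.

In both cases $\mathcal F$ is convex and down-closed, contains $(p,1)$, and satisfies $s\le s_{\max}$ for some constant $s_{\max}$.

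**Definition 3.** An *$(S_0,\delta)$-profile* is a non-negative DR function $G(a,b,s,y)$ on $[0,1]^m\times[0,1]^m\times[0,S_0]\times[0,1]$ with
$$G\le L(1+s),\qquad\partial_yG\le L,\qquad G(a,b,s,1)\ge G(a,b,s,0)-\delta .$$
Put $\bar G(x,s)=G(x,x,s,0)$ and $G^*=G(\mathbf 1,\mathbf 0,0,1)$. The *defects* of $G$ at $(x,s)$ are the following derivatives, evaluated at $(x,x,s,0)$:
$$d_j=(1-p_j)\partial_{a_j}G-p_j\partial_{b_j}G\quad(1\le j\le m),\qquad d_0=\partial_yG-\partial_sG .$$

Think of a $p_j$ fraction of cell $j$ as optimal. Then $a_j$ and $b_j$ say how much of its optimal and non-optimal parts we take. The variable $y$ measures the optimal items hidden outside the cells, and $s$ measures the items that stand in for them.

**Theorem 4.** *There are $S_0\ge s_{\max}$, $\delta\in(0,1]$, a finite set $\Psi\subset(0,1)^m\times(0,S_0)$ and reals $\lambda_{\psi,j}$ such that every $(S_0,\delta)$-profile satisfies*
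$$\alpha G^*\le\max_{\mathcal F}\bar G+\sum_{\psi\in\Psi}\sum_{j=0}^m\lambda_{\psi,j}d_j(\psi)+\varepsilon .\tag{2}$$

*Proof.* The main work is the case of small defects.

**Lemma 4.** *There are $S_0,\delta,\Psi$ such that $\alpha G^*\le\max_{\mathcal F}\bar G+\varepsilon$ for every $(S_0,\delta)$-profile whose defects on $\Psi$ are at most $\delta$ in absolute value.*

*Proof of Lemma 4.* We turn $G$ into a hard instance. The parameters $r$, $T\ge1$, $\delta_1$, $(\Psi,\delta)$ and $S_0$ are chosen in this order, independently of $G$. Here $r$ is a small multiple of $\varepsilon/L$. The letter $C$ denotes constants that depend only on $p,L,\mathcal F,r$. Write $z=(a,b)$.

*Step 1: monotonicity in $s$ and $y$.* The function $\hat G=G+2\delta(s+y)$ has the same defects as $G$. Concavity and non-negativity give $\partial_sG\ge-G/(S_0-s)$. So for large $S_0$ we have $\partial_s\hat G\ge0$ whenever $s\le3T+1$.

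Take a smooth convex function $\varphi$ that vanishes on $(-\infty,0]$ and satisfies $\varphi(E)=E-\delta/2$ for $E\ge\delta$. Put
$$E=\hat G(z,s,1)-\hat G(z,s,y),\qquad G_1=\hat G(z,s,1)-\varphi(E).$$
A second derivative of $G_1$ is a convex combination of those of $\hat G(z,s,1)$ and $\hat G$, minus $\varphi''(E)\,\partial_iE\,\partial_jE$. Where $E>0$, all first derivatives of $E$ are non-positive. For the variable $y$, this follows from concavity. Hence $G_1$ is DR.

Moreover, $0\le\partial_yG_1\le3L$, and $\partial_sG_1\ge0$ for $s\le3T+1$. At $y=0$ we have $E\ge\delta$, so there $G_1$ equals $\hat G+\delta/2$ and has the same gradient as $\hat G$. Thus $G_1$ is non-negative, has the defects of $G$, and satisfies $G_1^*\ge G^*$.

*Step 2: smoothing.* Let $(\xi,\xi_0)$ have a smooth density with compact support inside $\prod_j(0,p_j)\times(0,1)$. Let $\zeta$ be independent, with a smooth density supported in $[1-2r,1-r]$. For $s\le3T$, define
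$$G_2(z,s,y)=\mathbb E\,G_1\big((1-r)z+r(\xi,\xi),\ \zeta s+r\xi_0,\ \zeta y\big).$$
This function is DR and non-decreasing in $s$ and $y$.

Let $\Delta=G_2(z,s,y)-G_2(z,s,0)\in[0,3L]$. Integration by parts in $\xi$ gives $|\sum_i\partial_{z_i}\Delta|\le C$, and all terms of this sum are non-positive. Integration by parts in $\zeta$ gives $|s\,\partial_s\Delta+y\,\partial_y\Delta|\le C$. Since $|\partial_y\Delta|\le3L$, we obtain
$$|\partial_{z_i}\Delta|\le C,\qquad s\,|\partial_s\Delta|\le C.\tag{3}$$

We claim that a suitable choice of $\Psi$ and $\delta$ makes the defects of $G_2$ arbitrarily small in the $C^2$ norm. These defects are smooth averages of those of $G$ over a fixed compact box $\Omega\subset(0,1)^m\times(0,3T+1]$. Moving derivatives onto the density bounds their $C^2$ norms by a constant, depending also on $T$, times $\int_\Omega|d_j|$.

Each $d_j$ is a difference of two non-increasing functions. Both are bounded on $\Omega$ uniformly in $G$, by concavity and Definition 3. Let $\Psi$ be a regular grid in $\Omega$ with $q$ steps per side. The oscillations of a monotone function over the grid boxes telescope along the $O(q^m)$ diagonals of the grid. Hence $\int_\Omega|d_j|=O(\delta+1/q)$, which proves the claim.

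*Step 3: saturation.* Let $\theta$ be smooth and non-increasing, equal to $1$ on $[0,T]$ and to $0$ on $[2T,\infty)$, with $|\theta'|\le C/T$ and $|\theta''|\le C/T^2$. For all $s\ge0$, put
$$G_3(z,s,y)=\theta(s)G_2(z,s,y)-\int_0^s\theta'(\tau)G_2(z,\tau,0)\,d\tau .$$
For fixed $s$, this is a convex combination of non-negative DR functions of $(z,y)$. It does not depend on $(s,y)$ once $s\ge2T$. Also, $\partial_sG_3=\theta\,\partial_sG_2+\theta'\Delta$.

By (3) and the monotonicity of $G_2$, second derivatives of $G_3$ can be positive only for $T\le s\le2T$, and only these two kinds:
$$\partial_{z_i}\partial_sG_3\le C/T,\qquad\partial_s^2G_3\le C/T^2.\tag{4}$$
The defect $d_0$ of $G_3$ is $\theta$ times that of $G_2$. The other defects are given by the same combination that defines $G_3$. So we can make all their $C^2$ norms at most $\delta_1/2$.

*Step 4: exact symmetry to first order.* Restrict to $s\le k-1$, where the large integer $k$ may depend on $G$. Introduce the linear coordinates
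$$x_j=p_ja_j+(1-p_j)b_j,\qquad t=s+y,\qquad h_j=a_j-b_j,\qquad h_0=y-t/k .$$
Let $\Pi(z,s,y)=(x,x,t-t/k,t/k)$ be the projection onto $h=0$.

Let $e_j(x,t)$ be $\partial_{h_j}G_3$ at $h=0$. For $t\ge3T$ we have $e_0=0$, and the other $e_j$ do not depend on $t$. For $t\le3T$, the functions $e_j$ converge in $C^2$ to the defects of $G_3$ as $k\to\infty$. So for large $k$, the function $\ell=\sum_je_jh_j$ and its second derivatives are at most $C\delta_1$ in absolute value. Those second derivatives that involve $s$ or $y$ vanish for $t>3T$.

With $\sigma=\sum_jx_j$, define
$$Q=C_1(m+1-\sigma)(1-e^{-t/T})+r(2-\sigma^2/m^2),\qquad G_4=G_3-\ell+Q .$$
We have $Q\ge r$, and all second derivatives of $Q$ in $(z,s,y)$ are strictly negative. Now choose the remaining parameters.

1. Choose $C_1$, independently of $T$, so that for $t\le3T$ the derivatives of $Q$ outweigh twice the bounds (4).
2. Choose $T\ge s_{\max}$ so that $Q\le3r$ for $t\le s_{\max}$.
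3. Choose $\delta_1$ so that $|\ell|\le r$ and the remaining margin of $Q$ absorbs the second derivatives of $\ell$.

Then $G_4$ is non-negative, all its second derivatives are strictly negative, and $\nabla_hG_4=0$ at $h=0$.

*Step 5: exact symmetry near $h=0$.* The difference $H=G_4-G_4\circ\Pi$ satisfies $H=O(|h|^2)$ and $\nabla H=O(|h|)$, with constants that depend on $G$. Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put
$$G_5=G_4-\chi(\eta\ln|h|^2)\,H .$$
Up to an error $O(\eta)$, each second derivative of $G_5$ is a convex combination of those of $G_4$ and $G_4\circ\Pi$. Both are strictly negative on the compact domain, because $\Pi$ has non-negative entries and no zero column. So for small $\eta>0$, the function $G_5$ is DR. It is non-negative, equals $G_4\circ\Pi$ near $h=0$, and satisfies $G_5^*=G_4^*$.

*Step 6: the hard instance.* In the box case, set all $\gamma_j=1$. Let $N$ be large and suitably divisible. For $j\ge1$, create a class of $N\gamma_j$ items and mark a random $p_j$ fraction of them. Create a class $0$ of $kN\gamma_0$ items and mark $N\gamma_0$ of them at random.

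For a set $R$, let $a_j$ and $b_j$ be the fractions of the marked and unmarked items of class $j$ that lie in $R$. Let $y$ and $s$ be the numbers of marked and unmarked items of class $0$ in $R$, divided by $N\gamma_0$. The value of $R$ is $G_5(a,b,s,y)$, which defines a non-negative submodular function.

The coordinates $(x,t)$ of $R$ do not depend on the marks. The constraint $(x,t)\in\mathcal F$ is a partition matroid in the box case. In the half-space case it is a cardinality constraint, which gives arbitrarily large instances as $N$ grows. The marked set is feasible and has value $G_4^*$.

Fix an algorithm's random bits and run it on $G_4\circ\Pi$, which ignores the marks. By Hoeffding's inequality for sampling without replacement, any fixed set has $G_5=G_4\circ\Pi$ except with probability $e^{-\Omega(N)}$. So with probability $1-o(1)$, a polynomial-query algorithm makes the same queries and obtains the same value on both functions. By the definition of $\alpha$,
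$$\alpha G_4^*\le\max_{(x,t)\in\mathcal F}G_4\circ\Pi .$$

By (1), we have $G_4^*\ge G_2^*\ge(1-2r)^2G_1^*\ge G^*-4rL$. The right-hand side above is at most $\max_{\mathcal F}\bar G_2+3r+3Ls_{\max}/k$. The averaging in Step 2 maps $\mathcal F$ into $\mathcal F$, so $\max_{\mathcal F}\bar G_2\le\max_{\mathcal F}\bar G+C\delta$. For small $\delta$ and large $k$, the total error is $O(rL)\le\varepsilon$. ∎

Since $G^*\le L$, Lemma 4 shows that every profile satisfies (2) for some $\lambda$ with $\|\lambda\|_1\le L/\delta$. These vectors form a compact convex set, and the profiles form a convex set. The slack in (2) is convex in $G$ and affine in $\lambda$. By the minimax theorem [12], one $\lambda$ works for all profiles. ∎

The data in Theorem 4 do not depend on the input. We hard-wire them into the algorithm.

## 5 Using a Certificate with Linearly Many Queries

We now prove Theorem 3. Rescale the costs so that $u=1$. Let $w$ be the vector of Lemma 1 for $O$, so that $w(A)\le2$.

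### 5.1 The Algorithm

**Initial pass.** Start with $\lceil1/\varepsilon\rceil$ empty sets and scan the small items. Add an item $e$ to one of the sets if its marginal there exceeds $c_e$. Each set keeps cost at most $1$. Indeed, after an addition it costs at most $2\le B$, so its value is at most $1$, and its value exceeds its cost.

Advice selects one of the sets, $Z$, with $w(Z)\le2\varepsilon$. The union of the others is the *core* $K$. Later, $K$ receives small items, $Z$ receives big items of $O$, and some big items outside $O$ are deleted. The remaining items outside $Z\cup K$ are called *outer*. At all times,
$$v(e\mid Z)\le\nu_e\ \text{ for outer }e,\qquad v(Z\cup R)\le3+\nu(R)\ \text{ for all }R.\tag{5}$$
For the second bound, split $Z$ into two feasible sets and $R$ into at most $1+\nu(R)$ feasible sets.

**Parameters of a phase.** At the start of a phase, $c(K)\le L_K$ for a known constant $L_K\ge1$. Let $p_j=(1-\varepsilon)^j$ for $0\le j\le m$, where $p_{m-1}\le\min\{\varepsilon,1/L_K\}$.

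Let $e_1,\dots,e_k$ be the big outer items of $O$. Advice supplies $k$, the number $B_K=\lceil c(O\cap K)\rceil$, and the cost $B_0$ of the small outer items of $O$, rounded up to an integer. Set $B_1=\dots=B_k=1$ and
$$\mathcal P=\{q\in[p_{m-1},1]^K:\langle c,q\rangle\le B_K+1\}.$$
This polytope contains the vector $\hat o$ that equals $1$ on $O\cap K$ and $p_{m-1}$ elsewhere. A point $q\in\mathcal P$ splits the core into cells $K_j=\{e:p_j<q_e\le p_{j-1}\}$, for $1\le j\le m$.

We apply Theorem 4 to the box, with $L=L_K+2L_0+3$. For the last part of Theorem 3 we use the half-space instead. There we take $\gamma_0=B_0+1$, and $\gamma_j$ is the least positive multiple of $1/m$ that is at least $c(K_j)$. Only constantly many regions can occur. Let $\delta$, $S_0$ and $\Lambda\ge1$ be the worst values of $\delta$, $S_0$ and $\|\lambda\|_1$ among them.

**Gains.** A *thin set* $X=X_0\cup\dots\cup X_k$ is a disjoint union of sets of outer items. The items of $X_0$ are small. For $i\ge1$, the items of the *slot* $X_i$ are big and stand in for $e_i$. With a constant $S\ge S_0$ fixed in Lemma 5, put
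$$z(x,s)=\mathbf 1_Z+\sum_jx_j\mathbf 1_{K_j}+\frac sS\mathbf 1_X .$$
The *gain* of an item is
$$g_e=\sum_\psi\lambda_{\psi,0}\,\partial_eV(z(\psi))\quad(e\text{ outer}),\qquad g_e=\frac{p_j}{q_e}\sum_\psi\lambda_{\psi,j}\,\partial_eV(z(\psi))\quad(e\in K_j).$$
An outer item $e\notin X$ is *admissible* if $v(e\mid Z\cup K\cup X)\ge-\nu_e$. By (5), for such an item, $O(1)$ queries give an unbiased sample of $g_e/\nu_e$ in $[-\Lambda,\Lambda]$.

> **RelaxedKnapsack**
> 1. Run the initial pass.
> 2. Repeat the following phase $\lceil1/\varepsilon\rceil$ times.
>    - (a) In each round $t=1,\dots,T$, choose $q_t\in\mathcal P$ by Lemma 6 and build a thin set $X^t$ by Lemma 5. Record the candidate $z(x,s)$ for a grid point $(x,s)\in(1-\varepsilon)\mathcal F$ given by advice.
>    - (b) Let $Y=Z\cup K\cup X^1\cup\dots\cup X^T$, and compute $D$ by Lemma 7. The *new* items are $N=(Y\cup D)\setminus(Z\cup K)$.
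>    - (c) Add the small new items to $K$. Using advice, add the big new items of $O$ to $Z$, and delete the other big new items.
> 3. Return the pipage rounding of a uniformly random candidate.

### 5.2 The Analysis

Lemmas 5 and 6 control the linear term in (2). Lemma 7 supplies the last condition in Definition 3.

**Lemma 5.** *There is a constant $S\ge S_0$ with the following property. For any $q$, using $O(n)$ queries and $O(1)$ advice values in expectation, one can build a thin set such that:*

1. *$\nu(X_i)\le(B_i+\varepsilon)S$ for all $i$;*
2. *every item of slot $i$ costs at most $c_{e_i}$;*
3. *$\mathbb E\,\Gamma\le\varepsilon$, where $\Gamma=\max_H\{g(H)-g(X)/S\}$ and $H$ ranges over the sets of admissible items of $O$.*

*Proof.* Let $\eta$ be a small multiple of $\varepsilon/(\Lambda L_0)$. Put $\rho=2\Lambda/\varepsilon$ and take $S\ge\max\{S_0,\rho/\eta\}$. Define loads, prices and a potential by
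$$\ell_i=\nu(X_i)/S,\qquad\pi_i=\rho(\ell_i-B_i)^+,\qquad\Phi=\sum_{\psi=(x,s)}\frac{\lambda_{\psi,0}}sV(z(\psi))-\frac\rho2\sum_i\big((\ell_i-B_i)^+\big)^2 .$$
An item considered for $X_i$ has *surplus* $\sigma_e=g_e-\pi_i\nu_e$. By multilinearity, inserting it changes $S\Phi$ by at least $\sigma_e-\eta\nu_e$. Deleting it changes $S\Phi$ by at least $-\sigma_e-\eta\nu_e$.

Start from $X=\emptyset$. In each step, pick one of the $n$ items or one of the $k$ slots uniformly at random, and act as follows.

- *An item of $X$.* Delete it with probability $1/S$.
- *An admissible small item $e$, when $\pi_0\le\Lambda$.* Test $g_e/\nu_e$ by Lemma 3, with bar $\pi_0+3\eta$ and $\kappa=1+n\nu_e$. If it is accepted, insert it into $X_0$.
- *Slot $i$.* Advice says whether $e_i$ is admissible with $\sigma_{e_i}\ge5\eta$. If so, it also gives $g_{e_i}$ rounded down to a multiple $g^*$ of $\eta$. Test the admissible big items in increasing order of cost, with bar $g^*-\eta$ and $\kappa=n$, until one is accepted. Insert it into $X_i$ if advice confirms that it costs at most $c_{e_i}$.

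In all other cases do nothing. Stop after a number of steps drawn uniformly from $\{0,\dots,(n+k)T'-1\}$, where $T'$ is a large constant.

Property 2 is immediate. Insertions into $X_i$ happen only when $\pi_i\le\Lambda$. Hence $\ell_i\le B_i+\Lambda/\rho+1/S\le B_i+\varepsilon$, which is property 1. It also follows that $\pi_i\le2\Lambda$, that $|\sigma_e|\le3\Lambda\nu_e$ for admissible items, and that $\Phi$ is bounded by a constant.

Consider a step at an admissible small item. If $\sigma_e\ge4\eta\nu_e$, the item is inserted with probability at least $1-\eta$. An insertion can decrease $\Phi$ only if $\sigma_e<\eta\nu_e$, and then it has probability at most $\eta/(1+n\nu_e)$. So the expected change of $S\Phi$ is at least $(\sigma_e-4\Lambda\eta\nu_e)^+-4\Lambda\eta/n$.

Next consider a slot step in which testing takes place. With probability at least $1-2\eta$, the item $e_i$ would be accepted, and no item of gain at most $g^*-3\eta$ is accepted. In that event we insert an item of gain at least $g_{e_i}-4\eta$. So whenever $e_i$ is admissible, the expected change of $S\Phi$ is at least $\sigma_{e_i}^+-O(\Lambda\eta)$.

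Summing over the choices gives
$$(n+k)S\,\mathbb E[\Delta\Phi\mid X]\ge\sum_{e\in O\text{ admissible}}\sigma_e^+-\frac{\sigma(X)}S-O(\Lambda\eta L_0)\ge\Gamma-O(\Lambda\eta L_0).$$
For the last inequality, note that $\pi_i>0$ only if $\ell_i>B_i$, and that $B_i$ bounds the mass of the corresponding part of $H$. Averaging over the steps and using the boundedness of $\Phi$ proves property 3 for large $T'$.

It remains to count queries. Rejected tests cost $O(1)$ each in expectation. A slot step costs $O(n)$ in expectation, and the expected number of slot steps is at most $kT'$. An accepted small item costs $O(1+n\nu_e)$. The total mass inserted is the final mass plus the deleted mass, and both are $O(1)$ in expectation. ∎

The gains of core items can concentrate on different items in different rounds, and no learner can follow that. We therefore exempt such items, and pay for them with $w$.

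**Lemma 6.** *There are a constant $T$ and a rule for choosing $q_1,\dots,q_T\in\mathcal P$, with $O(n)$ queries per round, such that for suitable sets $E_t\subseteq K$,*
$$\mathbb E\sum_{t=1}^T\Big[\sum_{e\in K\setminus E_t}g_{t,e}(\hat o_e-q_{t,e})+w(E_t)\Big]\le3\varepsilon T .$$

*Proof.* By Lemma 2 and (5), constantly many samples per point of $\Psi$ give an estimate $\hat g_t$ of the core gains with $\mathbb E\|\hat g_t-g_t\|_1\le\varepsilon$ and $\mathbb E\|\hat g_t\|_1\le M'$. The constant $M'$ does not depend on $T$.

Let $\mu_{t,e}=\sum_{t'\le t}|\hat g_{t',e}|$, and choose $\beta\in(0,1)$ with $2\sqrt\beta M'\le\varepsilon$. Call $e$ a *spike* in round $t$ if $|\hat g_{t,e}|>\beta\mu_{t,e}$. Run AdaGrad on the vectors $\hat g_t$ with their spikes set to zero. In coordinate $e$, the squares of these vectors sum to at most $\beta\mu_{T,e}^2$. The regret is therefore at most $2\sqrt\beta\|\mu_T\|_1$.

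Let $E_t$ consist of the spikes with $\mu_{t,e}>w_e$. Over all rounds together, the other spikes contribute at most $w(K)\le2$.

Each spike multiplies $\mu_{t,e}$ by at least $\exp(\beta)$. So an item with $w_e>0$ lies in at most $1+\beta^{-1}\ln^+(\mu_{T,e}/w_e)$ of the sets $E_t$. Using $\ln^+x\le\sqrt x$ and the Cauchy–Schwarz inequality,
$$\sum_tw(E_t)\le2+\beta^{-1}\sqrt{2\|\mu_T\|_1}.$$
The expectation in the lemma is thus at most $2\varepsilon T+4+\beta^{-1}\sqrt{2M'T}$. This is at most $3\varepsilon T$ for large $T$. ∎

**Lemma 7.** *Suppose that $v(Y)\le M$ for a constant $M$, and that $v(e\mid Y)\le\nu_e$ for all $e\notin Y$. With $O(n)$ queries one can compute a set $D$ with $\nu(D)=O(1)$ such that:*

1. *$v(e\mid Y)\ge-\nu_e$ for all $e\notin Y\cup D$;*
2. *for some $P\subseteq O\setminus Y$ with $\nu(P)\le2\varepsilon$, the set $H=O\setminus(Y\cup D\cup P)$ satisfies $v(H\mid Y)\ge-\delta$.*

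*Proof.* Let $f=v(\cdot\mid Y)\ge-M$. First put into $D$ all items with $f(e)<-\nu_e$. By submodularity, their mass is at most $M$. Let $A'$ be the set of the other items outside $Y$. Set
$$C_0=(M+L_0)/\varepsilon,\qquad\delta'=\delta/(2L_0),\qquad\eta=\delta'/\big(2(C_0+1)^2\big),$$
and let $\theta\in(0,1)$ be a small constant, fixed below.

*The procedure.* Sort $A'$ by increasing mass. Let $m_e$ be $1$ plus the total mass up to and including $e$. Put $R_t=(2+\nu(A'))(1-\eta\delta'/2)^t$.

At time $t$, an item with $m_e<R_t$ is *waiting* and has weight $\omega_e=\sqrt{R_t/m_e}$. At the first time when $m_e\ge R_t$, it becomes *active* with weight $1$. For $t=0,1,\dots$, as long as $R_t\ge1$, do the following.

1. Order the waiting and active items by decreasing weight.
2. For each active $e$, query its $f$-marginal with respect to its predecessors. Let $f_e$ be the maximum of this marginal and $-C_0\nu_e$.
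3. Replace $\omega_e$ by $\min\{R_t,\ \omega_e(1-\eta(f_e/\nu_e+\delta'))\}$. *Discard* $e$ if its new weight is below $\theta$.

Finally, add to $D$ all items of $A'$ that were never discarded.

*Size and queries.* Prefix sums of the marginals are at least $-M$, and all weights are at most $2R_t$. By summation by parts, the $\omega$-weighted sum of all marginals is at least $-2MR_t$. The waiting items contribute at most $\sum_{m_e<R_t}\nu_e\sqrt{R_t/m_e}\le2R_t$ to this sum. The items that become active next have mass at most $R_t$. Therefore $W_t=\sum_{e\text{ active}}\nu_e\omega_e$ satisfies
$$W_{t+1}\le(1-\eta\delta')W_t+(2M+3)R_t .$$
By induction, $W_t\le CR_t$ with $C=2(2M+3)/(\eta\delta')$. So the active items have mass at most $CR_t/\theta$. At the end no item is waiting and $R_t<1$, which gives $\nu(D)=O(1)$.

Active items satisfy $m_e\ge R_t$, and the items are sorted by mass. Hence the number of active items is at most the number of items with $R_t\le m_e\le(1+C/\theta)R_t$. Each item lies in this range for $O(1)$ values of $t$. The procedure thus makes $O(n)$ queries.

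*Property 2.* Start with $O'=O\cap A'$. While some $e\in O'$ has $f(e\mid O'-e)<-C_0\nu_e$, move it from $O'$ to $P$. Each move raises $f(O')\in[-M,L_0]$ by more than $C_0\nu_e$, so the mass moved is at most $\varepsilon$. Afterwards, all marginals within $O'$ are at least $-C_0\nu_e$.

Let $\varphi=f+2\delta'\nu$, and let $H_0$ minimize $\varphi$ over the subsets of $O'$. At time $t$, add to $P$ the items of $H_t$ that are discarded at that time. Let $H_{t+1}$ minimize $\varphi$ over the subsets of what remains of $H_t$.

Let $a_e$ be the $\varphi$-marginal of $e\in H_t$ with respect to its predecessors within $H_t$, in the order used at time $t$. Since $H_t$ minimizes $\varphi$ over its own subsets, all suffix sums of the $a_e$ are non-positive. The numbers $1/\omega_e$ are non-decreasing along the order. Hence
$$\sum_{e\in H_t}a_e/\omega_e\le0 .\tag{6}$$

For active $e\in H_t$, submodularity gives $f_e+2\delta'\nu_e\le a_e$. The number $x=\eta(f_e/\nu_e+\delta')$ satisfies $|x|\le1/2$ and $2x^2\le\eta\delta'$. Since $1/(1-x)\le1+x+2x^2$, the update increases $\nu_e/\omega_e$ by at most $\eta a_e/\omega_e+\nu_e/R_t$.

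Now consider the sum of $\nu_e/\omega_e$ over the active items of $H_t$. By (6), and because $a_e\ge-C_0\nu_e$, the update increases it by at most
$$\eta C_0\sum_{e\in H_t\text{ waiting}}\nu_e\sqrt{m_e/R_t}+L_0/R_t .$$
Summed over $t$, these terms form geometric series bounded by a constant that does not depend on $\theta$. Newly active items add at most $L_0$ in total. Each item of $H_t$ that is discarded removes more than $\nu_e/\theta$ from the sum, which stays non-negative. So for small $\theta$, these items have total mass at most $\varepsilon$, and $\nu(P)\le2\varepsilon$.

Finally, $H$ avoids $P$. Submodularity and the choice of the minimizers give
$$\varphi(H)\ge\varphi(H\cap H_0)\ge\varphi(H\cap H_1)\ge\cdots .$$
The last minimizer lies in $D$, so the chain ends at $\varphi(\emptyset)=0$. Thus $f(H)\ge-2\delta'L_0=-\delta$. ∎

*Proof of Theorem 3.* By Lemmas 5 and 7, the new items of a phase have constant mass. So the next phase again has a constant bound $L_K$, and step (c) needs constantly much advice. The expected numbers of queries and advice values are therefore $O(n)$ and $O(1)$.

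*A profile for each round.* Fix a phase and a round $t$. Take $H$ and $P$ from Lemma 7, and $E_t$ from Lemma 6. For $e\in K_j$, put $o_e=p_j$ if $e\in E_t$, and $o_e=p_j\hat o_e/q_{t,e}$ otherwise. Then $o_e\in[0,1]$. Define
$$G(a,b,s,y)=V\Big(\mathbf 1_Z+\sum_j\sum_{e\in K_j}\big(o_ea_j+(1-o_e)b_j\big)\mathbf 1_e+\frac sS\mathbf 1_{X^t}+y\mathbf 1_H\Big).$$
This function is non-negative and DR. By (5) and $\nu(X^t)/S\le2L_0+2$, it satisfies $G\le L(1+s)$ and $\partial_yG\le L$. Raising $y$ from $0$ to $1$ changes it by at least $v(H\mid Y)\ge-\delta$. So $G$ is a profile, and $\bar G(x,s)=V(z(x,s))$.

Its defects are
$$d_j=\sum_{e\in K_j}(o_e-p_j)\,\partial_eV,\qquad d_0=\sum_{e\in H}\partial_eV-\frac1S\sum_{e\in X^t}\partial_eV .$$
All items of $H$ are admissible for $X^t$, by property 1 of Lemma 7. Writing $\Gamma_t$ for the quantity $\Gamma$ of round $t$, we get
$$\sum_{\psi,j}\lambda_{\psi,j}d_j(\psi)\le\sum_{e\in K\setminus E_t}g_{t,e}(\hat o_e-q_{t,e})+\Gamma_t .\tag{7}$$

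Now consider the random set whose expected value is $G^*$, and add $P$ to it. By (5), this raises its value by at most $2\varepsilon$. The resulting set can differ from $O$ only on the initial set $Z$, on $N$, and on $K$. On each item of $K\setminus E_t$, it differs with probability at most $\varepsilon$. Lemma 1 gives
$$G^*\ge v(O)-6\varepsilon-w(N)-w(E_t).\tag{8}$$

*Value.* The sets $N$ of different phases are disjoint, so $w(N)$ averages to at most $2\varepsilon$. Combine (2), (7) and (8), average over rounds and phases, and apply Lemmas 5 and 6. This yields
$$\mathbb E\max_{\mathcal F}\bar G\ge\alpha\,v(O)-O(\varepsilon).$$

Take a maximizer, multiply it by $1-\varepsilon$, and round its coordinates up to multiples of $\varepsilon p_m$. The result lies in $\mathcal F$ by convexity, and by (1) we lose at most a factor $(1-\varepsilon)^2$. Multiplying by $1-\varepsilon$ once more loses at most a further factor $1-\varepsilon$. This is the grid point supplied by the advice. Pipage rounding does not decrease the expected value.

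*Cost.* Each slot has fractional mass at most $(1-\varepsilon)(1+\varepsilon)\le1$. Rounding therefore takes at most one item from slot $i$, and that item costs at most $c_{e_i}$. The other big items of the output lie in $Z\cap O$. So $c(R_{\rm big})\le c(O_{\rm big})$.

In the box case, the core and $X_0$ together have fractional cost at most $(B_K+1)+(B_0+1)$. In the half-space case this cost is at most $\sum_j\gamma_jp_j+\gamma_0\le B_K+B_0+3$. Both bounds are at most $c(O_{\rm small})+5$. The initial set $Z$ and the rounding each add at most $1$.

By (5), the value of the output is bounded by a constant. The remarks after Definition 2 now turn the advised algorithm into a procedure that finds the required set. ∎

## 6 Conclusions

Linearly many value queries achieve the optimal ratio on large knapsack instances, and the optimal partition matroid ratio on all knapsack instances.

The strongest statement one could hope for is that they achieve the optimal polynomial-query *knapsack* ratio on all instances. We have not proved this. An expensive item of the optimum may be impossible to identify, and replacing it by a cheaper item imposes a partition constraint. The possible loss is at most $8/17-0.463378<0.008$. There is no loss if partition matroids are no harder than knapsacks, which remains open, as does the exact value of these ratios.

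Finally, our constants grow extremely fast as $\varepsilon$ shrinks, and we do not treat the adaptive stochastic model of [3]. A practical linear-query algorithm with a comparable ratio would be very interesting.

## References

1. V. Aggarwal, D. Du. 0.4633-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.
2. V. Aggarwal, Y. Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
3. G. Amanatidis, F. Fusco, P. Lazos, S. Leonardi, R. Reiffenhäuser. Fast adaptive non-monotone submodular maximization subject to a knapsack constraint. NeurIPS 2020.
4. R. Barbosa, A. Ene, H. Nguyen, J. Ward. A new framework for distributed submodular maximization. FOCS 2016.
5. N. Buchbinder, M. Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. STOC 2024.
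6. N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
7. N. Buchbinder, M. Feldman, R. Schwartz. Comparing apples and oranges: query tradeoff in submodular maximization. SODA 2015.
8. G. Călinescu, C. Chekuri, M. Pál, J. Vondrák. Maximizing a monotone submodular function subject to a matroid constraint. SIAM J. Comput., 2011.
9. J. Duchi, E. Hazan, Y. Singer. Adaptive subgradient methods for online learning and stochastic optimization. JMLR, 2011.
10. A. Ene, H. Nguyen. A nearly-linear time algorithm for submodular maximization with a knapsack constraint. ICALP 2019.
11. E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. JMLR, 2006.
12. K. Fan. Minimax theorems. PNAS, 1953.
13. M. Feldman, A. Kuhnle. Stronger hardness for submodular maximization subject to a matroid constraint. arXiv:2610.07387, 2026.
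14. U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.
15. A. Ganz Rozenman, A. Kulik, R. Schwartz, M. Singh. A Poisson process for submodular maximization. 2026.
16. A. Graur, H. Jiang, A. Sidford. Sparse submodular function minimization. FOCS 2023.
17. A. Gupta, A. Roth, G. Schoenebeck, K. Talwar. Constrained non-monotone submodular maximization: offline and secretary algorithms. WINE 2010.
18. K. Han et al. Approximation algorithms for submodular data summarization with a knapsack constraint. POMACS, 2021.
19. Z. Liu, Z. Zhang. Linear-query deterministic approximation for non-monotone submodular maximization under a knapsack constraint. arXiv:2609.25679, 2026.
20. M. Pedramfar, V. Aggarwal. From linear to linearizable optimization. NeurIPS 2024.
21. C. Pham, T. Tran, D. Ha, M. Thai. Linear query approximation algorithms for non-monotone submodular maximization under knapsack constraint. IJCAI 2023.
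22. P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC 2008.
23. M. Tukan, L. Mualem, M. Feldman. Practical 0.385-approximation for submodular maximization subject to a cardinality constraint. NeurIPS 2024.
24. J. Vondrák. Symmetry and approximability of submodular maximization problems. SIAM J. Comput., 2013.
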